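\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Sph}{\mathcal S}
\newcommand{\gff}{\mathsf h}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[An asymptotic isometry between maps and lambda terms]
{An asymptotic isometry between rooted planar maps and normal planar lambda terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zeilberger and Giorgetti constructed a recursive bijection between normal planar lambda terms and rooted planar maps, which keeps track of the number of edges and of the degree of the outer face. We show that the same bijection preserves geometry. We begin by identifying the regions of the string diagram of a term with the vertices and faces of its map, in a way that accounts for every degree and for every distance to the outer face. Next, we show how metrics close to that of the Brownian sphere can be recognized from their distances to the root. Finally, our main result is that, for a uniformly random term with $n$ applications, all distances in the string diagram are proportional to the corresponding distances in the map, up to an error $o(n^{1/4})$. For distances measured by crossing wires the ratio is $1/2$, and for distances measured along wires it is a constant $\kappa\ge1$. In particular, random normal planar lambda terms converge to the Brownian sphere, jointly with their maps.
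\end{abstract}

\maketitle

\section{Introduction: how much does the correspondence preserve?}

Lambda terms are built from variables by \emph{application} $u(v)$ and \emph{abstraction} $\lambda x.u$, and are taken up to renaming of bound variables. A term is \emph{linear} when each variable occurs once, and \emph{normal} when no abstraction is applied to anything. Read a linear term from left to right, pushing $x$ on a stack at $\lambda x$ and removing it at its occurrence. The term is \emph{planar} when the variable removed is always the top one. For example,
\[
\lambda x.\lambda y.\,y(\lambda z.\,z(x))
\]
is normal and planar, whereas $\lambda x.\lambda y.\,x(y)$ is not planar.

Zeilberger and Giorgetti \cite{ZG} discovered that closed normal planar terms with $n$ applications are counted by
\[
T_n=\frac{2\cdot 3^n\,(2n)!}{n!\,(n+2)!}\asymp 12^n n^{-5/2},
\]
which is Tutte's formula for rooted planar maps with $n$ edges. Their main theorem is a recursive bijection $\Phi$ from terms to maps. Besides $n$, it keeps track of one parameter, the degree of the outer face.

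A term has a geometry of its own. Its \emph{string diagram} is a trivalent plane graph, with a node for each application and each abstraction, and a wire for each subterm. Write $d(p,q)$ for the graph distance between two nodes, and $d^*(x,y)$ for the least number of wires crossed in going from a region $x$ to a region $y$. It is natural to ask whether $\Phi$ respects these distances. It cannot do so for every term: the diagram of $\lambda x_0\cdots\lambda x_n.\,x_n(x_{n-1})\cdots(x_0)$ is a long ladder, while its map has a single vertex.

The main result of this paper (Theorem~\ref{thm:main}) is that $\Phi$ respects distances for almost all terms. Every node or region $p$ has an associated vertex $b(p)$ of the map $M=\Phi(t)$. For a uniformly random $t$ we prove that
\[
d(p,q)=\kappa\,d_M(b(p),b(q))+o(n^{1/4}),\qquad
d^*(x,y)=\tfrac12\,d_M(b(x),b(y))+o(n^{1/4}),
\]
in probability and uniformly over all pairs. Since $M$ has diameter of order $n^{1/4}$, this determines the scaling limit of the term. The constant $\kappa$ comes from subadditivity, and we do not compute it.

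The argument is arranged as follows.
\begin{itemize}
\item In Section~\ref{sec:exact} we read $\Phi(t)$ directly off the term, and obtain exact statements about degrees and about distances to the outer region.
\item In Section~\ref{sec:sphere} we prove an auxiliary statement about the Brownian sphere, which reduces the problem to distances from the root. The usual reduction uses invariance under re-rooting. That is not available for our diagrams, because normality depends on the root.
\item In Section~\ref{sec:wires} we cut a term into the individuals of a critical branching process, prove a law of large numbers for distances to the root, and deduce the theorem.
\end{itemize}

\section{Regions, blocks, and distances to the outside}
\label{sec:exact}

Throughout, $t$ is a closed normal planar term, and a subterm means an occurrence of a subterm. We write $|u|$ for the number of applications in $u$, and $n=|t|$. (In \cite{ZG} the leading abstraction of $t$ is omitted and the size is $n+1$.) A term with free variables is read with these variables already on the stack, the leftmost on top.

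\begin{definition}
The \emph{nodes} of $t$ are its applications and abstractions. Each subterm $u$ gives a \emph{wire}, which ends at the parent of $u$. It starts at $u$ if $u$ is a node, and at the binder of $u$ if $u$ is a variable. The wire of $t$ itself has a free end. We write $u^-$ and $u^+$ for the top of the stack just before and just after $u$ is read, with $o$ standing for the empty stack.
\end{definition}

This is the string diagram of \cite{ZG}, with its bivalent $s$-nodes smoothed out. It is drawn as the syntax tree, with each leaf joined to its binder by non-crossing arcs. Its \emph{regions} are the outer region $o$ and one region for each variable $x$. To trace the boundary of the region $x$, walk round the syntax tree in reading order from $\lambda x$ to the occurrence of $x$, taking the wire $y$ whenever a new abstraction $\lambda y$ is met, and return along the wire $x$. This walk visits exactly the moments at which $x$ is on top of the stack. Thus the wire $u$ separates the regions $u^-$ and $u^+$.

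Every subterm has the form $\lambda x_1\cdots\lambda x_k.\,y(u_1)\cdots(u_m)$. The variable $y$ is its \emph{head}, and the subterm is \emph{neutral} if $k=0$. If $k>0$, planarity forces $y=x_k$.

\begin{definition}
A \emph{block} is a maximal run of consecutive abstractions, and its \emph{leader} is the last variable that it binds. For a subterm $u$, let $b(u)$ be the block that binds the head of $u$. We put $b(o)=b(t)$.
\end{definition}

We now recall $\Phi$ from \cite[\S4]{ZG}. The \emph{outer handles} of $t$ are its neutral subterms $u$ with $u^+=o$. They are ordered by listing an application first, then the handles in its argument, and then those in its function part. Each $t$ arises in exactly one of the following ways.
\begin{itemize}
\item[(I)] $t=\lambda x.x$. Then $\Phi(t)$ is the map with no edges.
\item[(F)] $t=\lambda x.C[x(t_2)]$, where $t_1=\lambda x.C[x]$ and $t_2$ are closed normal planar terms. Then $\Phi(t)$ has a new root edge from the root corner of $\Phi(t_1)$ to that of $\Phi(t_2)$.
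\item[(V)] $t=\lambda x.C[u(x)]$, where $u$ is the $k$th outer handle of a closed normal planar term $t_1=C[u]$. Then $\Phi(t)$ has a new root edge from the root corner of $\Phi(t_1)$ to the corner $k-1$ steps backwards round the outer face, drawn so that the new outer face has degree $k$.
\end{itemize}

\begin{proposition}\label{prop:dictionary}
Cut the root corner of $M=\Phi(t)$ into two corners. There are bijections from the blocks, applications and neutral subterms of $t$ to the vertices, edges and corners of $M$ respectively, and from the regions that are not leaders to the faces of $M$, with the following properties. The region $o$ is the outer face. The corner $u$ lies at the vertex $b(u)$ and in the face $u^+$. The edge $u(v)$ joins $b(u)$ to $b(v)$.
\end{proposition}

\begin{proof}
We use induction, adding the claim that the outer handles, in order, are the corners met on walking backwards round the outer face from one half of the root corner to the other. Case (I) is clear.

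In case (F), the blocks of $t$ are those of $t_1$ and $t_2$. Since $x$ is at the bottom of the stack, $t_2$ is read on an empty stack, and no region $u^+$ changes. The outer handles of $t$ are those of $t_1$, with $x(t_2)$ in place of the last one, then those of $t_2$, and then $x$. This matches the list of outer corners of $M$. The application $x(t_2)$ is the new edge.

In case (V), the variable $x$ joins the first block. The outer handles of $t_1$ that precede $u$ contain $u$ or lie to its right, so they remain outer. The handle $u$ and the later ones are completed while $x$ is still on the stack, so they move to the region $x$. The two new neutral subterms $u(x)$ and $x$ end the list of outer handles, and nothing else changes. In the map, the new edge likewise encloses the corners from the $k$th onwards in a new face, which we name $x$. It leaves two new outer corners, at $b(u)$ and at the root vertex. The application $u(x)$ is this edge.
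\end{proof}

For the example in the introduction, the blocks are $\lambda x.\lambda y$ and $\lambda z$. Both applications join these two blocks, so the map is a double edge, with faces $o$ and $x$.

Let $Q$ be the \emph{radial map} of $M$. Its vertices are the vertices and faces of $M$, and it has one edge for each corner. This is Tutte's bijection between rooted maps with $n$ edges and rooted quadrangulations with $n$ faces, and we take $o$ as the root vertex of $Q$. Identifying each leader with its block, we see that \emph{the regions of $t$ are exactly the vertices of $Q$}.

\begin{lemma}\label{lem:local}
For every subterm $u$, the regions $u^-$ and $u^+$ are within distance $1$ of $b(u)$ in $Q$. So are the three regions around $u$, if $u$ is a node. For all nodes $p,q$,
\begin{equation}\label{eq:lower}
\tfrac12 d_Q(b(p),b(q))\le d_M(b(p),b(q))\le d(p,q).
\end{equation}
\end{lemma}

\begin{proof}
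If $u$ is neutral, then $u^+$ is adjacent to $b(u)$ by Proposition~\ref{prop:dictionary}. Also $u^-$ is the head of $u$, which is either the leader of $b(u)$ or equal to $y^+$ for the next variable $y$ of that block. If $u=\lambda x.v$, then $u^-=x^+$, and $u^+=w^+$ for the neutral body $w$ of the block. The regions around a node border either its own wire or the wire of its body or function part, and these subterms have the same block.

Finally, a wire that is not an argument joins two nodes with the same block. The wire $v$ in $u(v)$ joins nodes with blocks $b(v)$ and $b(u)$, which are the ends of an edge of $M$. This gives \eqref{eq:lower}.
\end{proof}

Define the \emph{depth} of a region by $\delta(o)=0$ and $\delta(x)=1+\delta((\lambda x.u)^+)$, where $\lambda x.u$ is the binder of $x$. This is well founded, since $(\lambda x.u)^+$ is $o$ or is pushed before $x$. All variables of a block have the same depth.

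\begin{lemma}\label{lem:depth}
Let $y_1,\dots,y_k$ be the free variables of a subterm $u$, from left to right, and let $y_{k+1}=u^+$, so that $y_1=u^-$. Then
\[
\delta(y_1)\ge\dots\ge\delta(y_{k+1})\ge\delta(y_1)-1 .
\]
Every variable occurring in $u$ has depth at least $\delta(u^+)$.
\end{lemma}

\begin{proof}
Work downwards from $t$. The lists of the two parts of an application are intervals of its own list. Passing from $\lambda x.v$ to $v$ puts $x$ at the front of the list, and $\delta(x)=\delta(y_{k+1})+1$. For the last claim, if $x$ is bound in $u$ by $\lambda x.v$, then $(\lambda x.v)^+$ is either $u^+$ or a variable of $u$ pushed before $x$. The claim follows by induction.
\end{proof}

\begin{theorem}\label{thm:exact}
For all regions $x$ and $y$,
\[
d^*(o,x)=\delta(x)=\big\lceil \tfrac12 d_Q(o,x)\big\rceil
\qquad\text{and}\qquad
\tfrac12 d_Q(x,y)\le d^*(x,y)\le 3\,d_Q(x,y).
\]
\end{theorem}

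\begin{proof}
By Lemma~\ref{lem:depth}, $\delta$ changes by at most one across a wire. The body of $\lambda x.u$ separates $x$ from a region of depth $\delta(x)-1$. Hence $\delta=d^*(o,\cdot)$.

Put $e(x)=2\delta(x)-1$ for leaders, and $e(x)=2\delta(x)$ for faces. A neutral subterm $u$ with head $x$ has $\delta(u^+)\in\{\delta(x)-1,\delta(x)\}$, so $e$ changes by exactly one along each edge of $Q$. Every vertex other than $o$ has a neighbour where $e$ is smaller: for a block with neutral body $w$ take $w^+$, and for a face $x$ take $b(x)$. Hence $e=d_Q(o,\cdot)$.

The lower bound on $d^*$ follows from Lemma~\ref{lem:local}. For the upper bound, consider the edge of $Q$ given by a neutral subterm $u$ with head $x$, and let $w$ be the neutral body of $b(u)$. The regions $u^+$, $x$, $w^+$ and the leader of $b(u)$ are consecutively adjacent in the diagram.
\end{proof}

\subsection{Related work}

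Courtiel, Yeats and Zeilberger \cite{CYZ} observed that $\Phi$ sends terms without closed proper subterms to bridgeless maps. Fang \cite{Fang} gave a different, direct bijection, and related 3-connected terms to bipartite maps. Zeilberger \cite{Z15} extended the enumeration to non-planar terms. None of these works compares distances. Proposition~\ref{prop:dictionary} is reminiscent of Bernardi's construction of maps by gluing the vertices of a tree \cite{Ber}. Parameters of random linear terms, without normality or planarity, are studied in \cite{BSZ,Bod}.

The diagrams of \emph{all} planar terms are the rooted trivalent planar maps \cite{BGJ,Z16}. Their scaling limit follows from the work of Curien and Le Gall \cite{CLG} on local modifications of distances, which Leh\'ericy \cite{Leh} adapted to quadrangulations. Normal terms form an exponentially small fraction of planar terms, so these results do not cover them. Section~\ref{sec:wires} does borrow the strategy of \cite{CLG}: a branching structure like Krikun's skeleton \cite{Kri}, subadditivity in a half-plane, and coalescence of geodesics. The last step of that strategy is re-rooting, which we replace by Proposition~\ref{prop:rigid}.

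\section{Rectifiable paths in the Brownian sphere}
\label{sec:sphere}

\subsection{Known results}

We write $(\Sph,D,\mu,\rho)$ for the Brownian sphere with its metric, volume measure and root. Given the rest, $\rho$ has law $\mu$. Let $x_1,x_2,\dots$ be further independent points of law $\mu$. The properties of $\Sph$ below hold almost surely.
\begin{itemize}
\item[(B1)] A uniform rooted quadrangulation with $n$ faces, with distances multiplied by $(9/8n)^{1/4}$, its uniform measure and its root vertex, converges in law to $(\Sph,D,\mu,\rho)$ in the pointed Gromov--Hausdorff--Prokhorov sense \cite{LG13,Mie,LG19}. The limit is a geodesic space homeomorphic to the 2-sphere \cite{LGP}, and $\mu$ has full support.
\item[(B2)] By the construction of $D$, the distance $D(x,y)$ is the infimum of the lengths of paths from $x$ to $y$ made of finitely many segments of geodesics to $\rho$. An interior point of a geodesic to $\rho$ has only one geodesic to $\rho$ \cite{LG10}.
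\item[(B3)] If geodesics converge uniformly to a non-constant geodesic, then all but finitely many contain its midpoint. Every non-constant geodesic shares a non-trivial segment with the geodesic between some $x_i$ and $x_j$ \cite[Theorems 1.1 and 1.7]{MQ}.
\item[(B4)] Let $\gamma$ be the geodesic from $x_1$ to $x_2$. The points $y\in\gamma$ such that every geodesic from $y$ to $\rho$ meets $\gamma$ only at $y$ form a set of Hausdorff dimension less than $1$ \cite[\S2.3]{Mie}.
\end{itemize}

We also need independence between scales, which we take from Liouville quantum gravity. Let $\gff$ be a whole-plane Gaussian free field and $D_\gff$ its $\sqrt{8/3}$-LQG metric.
\begin{itemize}
\item[(G1)] $D_\gff$ is a length metric inducing the usual topology of $\mathbb C$. Up to a constant factor, its internal metric on an open set $U$ is determined by $\gff|_U$ modulo additive constants, and its law is invariant under translations and dilations \cite{GM21}. There is a deterministic $\chi>0$ such that $D_\gff(z,z')=O(|z-z'|^\chi)$ on each compact set \cite[Theorem 1.7]{DFGPS}.
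\item[(G2)] The Brownian sphere is the unit-area quantum sphere with its LQG metric \cite{MS,GM21}. With three marked points at $0,1,\infty$, its field modulo constants is $\gff$ plus a deterministic function, under a reweighted law \cite{AHS}. Thus, on a disc whose closure avoids these points, the internal metrics of $D$ and $D_\gff$, taken up to a constant factor, have mutually absolutely continuous laws.
\item[(G3)] For $\alpha,\beta>0$ there is $p<1$ with the following property. Let $E_k$ be events of probability at least $p$, with $E_k$ determined by $\gff$ modulo constants on $\{2^{-k-2}<|z|<2^{-k+2}\}$. Then more than $\beta m$ of $E_1,\dots,E_m$ fail with probability $O(e^{-\alpha m})$. This is \cite[Lemma 3.1]{GM20}, applied to each residue class of $k$ modulo $5$.
\end{itemize}

\subsection{Recognizing the metric from the root}

Fix $a\in(0,1)$. The following definition describes, without reference to $\rho$, an almost straight path along which $D(\rho,\cdot)$ has slope at most $a$.

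\begin{definition}
An \emph{$\eps$-comb of size $\ell>0$} is a $1$-Lipschitz path $\gamma$ on $[0,\ell]$ with $D(\gamma(0),\gamma(\ell))\ge(1-\eps)\ell$, such that for every $s$ there is a point $w$ with
\[
D(\gamma(s),w)=\ell\qquad\text{and}\qquad D(\gamma(s'),w)\ge \ell-a|s-s'|-\eps\ell\quad\text{for all }s'.
\]
\end{definition}

\begin{lemma}\label{lem:nocomb}
Almost surely, neither $(\Sph,D)$ nor $(\mathbb C,D_\gff)$ contains a $0$-comb.
\end{lemma}

\begin{proof}
A $0$-comb $\gamma$ in $\Sph$ is a geodesic. By (B3) there is an open interval $I$ such that $\gamma(I)$ lies on the geodesic $\gamma'$ between some $x_i$ and $x_j$. For $k\ne i,j$, say that $s\in I$ \emph{branches to $x_k$} if some geodesic from $\gamma(s)$ to $x_k$ stays off $\gamma$ for a positive time after its start.

Every $s\in I$ branches to some $x_k$. Indeed, take $w$ as in the definition, and points $x_k$ tending to $w$. Along a subsequence, geodesics from $\gamma(s)$ to these points converge to a geodesic $\eta$ from $\gamma(s)$ to $w$. Since $a<1$, this geodesic meets $\gamma$ only at $\gamma(s)$. By (B3) one of the approximating geodesics contains the midpoint of $\eta$, and we may replace its beginning by the first half of $\eta$.

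Now fix $k$, and apply (B2) and (B4) with $x_k$ in the role of $\rho$. For almost every $s\in I$, some geodesic from $\gamma(s)$ to $x_k$ meets $\gamma'$ again, so it can be chosen to begin along $\gamma'$. By uniqueness, no time in some open interval adjacent to $s$ then branches to $x_k$. So almost every time that branches to $x_k$ is isolated on one side among such times. These times therefore form a null set, and countably many null sets cannot cover $I$.

A $0$-comb gives arbitrarily small $0$-combs: restrict $\gamma$ to a subinterval, and move each $w$ along a geodesic towards $\gamma(s)$. The absence of $0$-combs is therefore a local property. It passes to $D_\gff$ by (G2) and translation invariance.
\end{proof}

\begin{lemma}\label{lem:variation}
Almost surely, the length of every rectifiable path in $\Sph$ equals the total variation of $D(\rho,\cdot)$ along it.
\end{lemma}

\begin{proof}
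We first find $\eps>0$ such that the points of $\Sph$ which start $\eps$-combs of all sufficiently small sizes have one-dimensional Hausdorff measure zero. By (G2) we may work with $D_\gff$. It suffices to treat the set $X$ of points of a bounded disc $U$ which start $\eps$-combs of every size at most $\ell_0$.

Let $A(z,k)=\{2^{-k-1}\le|\cdot-z|\le 2^{-k}\}$. Let $\ell(z,k)$ be one tenth of the $D_\gff$-distance from $A(z,k)$ to the complement of $\{2^{-k-2}<|\cdot-z|<2^{-k+2}\}$. Call $(z,k)$ \emph{good} if no $\eps$-comb of size $\ell(z,k)$ starts in $A(z,k)$. All distances involved in such a comb are realized inside the larger annulus. By (G1), goodness is determined by $\gff$ modulo constants on that annulus, and its probability does not depend on $(z,k)$. This probability tends to $1$ as $\eps\to0$, since by the Arzel\`a--Ascoli theorem $\eps$-combs of a fixed size would accumulate on a $0$-comb.

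Choose $\beta>0$ so that $\sum_{i\le6\beta m}\binom mi25^i=O(2^{\chi m/2})$, and then $\eps$ so that (G3) applies with $\alpha=3$. Since $e^3>16$, the Borel--Cantelli lemma shows that, for all large $m$, each $z\in4^{-m}\mathbb Z^2$ within distance $1$ of $U$ has at most $\beta m$ bad scales $k\le m$. Also $\ell(z,k)\le\ell_0$ for large $k$, uniformly in these $z$. Hence $X$ meets at most $\beta m+O(1)$ of the annuli $A(z,1),\dots,A(z,m)$.

Take nested sets $X_1\subset X_2\subset\cdots$, where $X_k$ is a maximal $2^{-k}$-separated subset of $X$ for the Euclidean distance. Given $p_m\in X_m$, let $p_k$ be a point of $X_k$ nearest to $p_{k+1}$, for $k=m-1,\dots,1$, and let $z$ be the grid point nearest to $p_m$. If $p_k\ne p_{k+1}$, these two points are at least $2^{-k-1}$ apart and both within $2^{-k+1}$ of $p_m$. One of them therefore lies in some $A(z,k')$ with $|k'-k|\le2$. So this happens for at most $5\beta m+O(1)$ values of $k$, and each time there are at most $25$ choices of $p_{k+1}$ given $p_k$. It follows that $|X_m|=O(2^{\chi m/2})$. The discs of radius $2^{-m}$ centred on $X_m$ cover $X$ and have $D_\gff$-diameter $O(2^{-\chi m})$. Thus $X$ has measure zero.

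Now let $\gamma$ be a path in $\Sph$ parametrized by length, and put $F(s)=D(\rho,\gamma(s))$. For almost every $s_0$ we have $\gamma(s_0)\ne\rho$, the derivative $F'(s_0)$ exists, and $D(\gamma(s_0),\gamma(s_0+\ell))/\ell\to1$ as $\ell\to0$. If also $|F'(s_0)|\le a$, then $\gamma$ restricted to $[s_0,s_0+\ell]$ is an $\eps$-comb for every small $\ell$. Indeed, take $w$ at distance $\ell$ from $\gamma(s)$ on a geodesic to $\rho$; then $D(\gamma(s'),w)\ge\ell+F(s')-F(s)$. A path parametrized by length spends no time in a set of one-dimensional measure zero, so $|F'|>a$ almost everywhere. Letting $a\to1$ through rational values gives $|F'|=1$ almost everywhere.
\end{proof}

\begin{proposition}\label{prop:rigid}
Almost surely, $D$ is the only geodesic metric $D'$ on $\Sph$ that is bi-Lipschitz equivalent to $D$ and satisfies $D'(\rho,\cdot)=D(\rho,\cdot)$.
\end{proposition}

\begin{proof}
A $D'$-geodesic is rectifiable for $D$. Its $D'$-length is at least the total variation of $D'(\rho,\cdot)$ along it, which is its $D$-length by Lemma~\ref{lem:variation}. Hence $D'\ge D$. In particular, each $D'$-geodesic to $\rho$ is a $D$-geodesic, along which the two metrics agree. By the uniqueness in (B2) and continuity, they agree along every $D$-geodesic to $\rho$. The first part of (B2) now gives $D'\le D$.
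\end{proof}

\section{Relating distances in terms to distances in maps via a branching decomposition}
\label{sec:wires}

From now on $t$ is uniform among closed normal planar terms with $n$ applications, so that $M$ and $Q$ are uniform too. We put $r=n^{1/4}$. The letter $K$ denotes absolute constants, and $K'$ denotes constants that may depend on parameters already fixed, but not on $n$. Both may change from line to line.

\subsection{A rough comparison}

\begin{lemma}\label{lem:rough}
With probability tending to $1$, for every connected set $A$ of vertices of $Q$, at most $K(|A|+\log n)$ nodes $p$ have $d_Q(b(p),A)\le1$. On this event, for all nodes $p,q$,
\begin{equation}\label{eq:upper}
d(p,q)\le K\big(d_Q(b(p),b(q))+\log n\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $W(u)$ count rooted maps with weight $1/12$ per edge and $u$ per side of the outer face. Then $W(1)=4/3$, and Tutte's decomposition gives
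\[
W=1+\frac{u^2W^2}{12}+\frac{u\,(uW-4/3)}{12(u-1)} .
\]
After multiplication by $u-1$, this quadratic has discriminant $(2+u)(6-5u)^3/432$. So $W(7/6)<\infty$. By duality, at most $K12^n(6/7)^s$ rooted maps with $n$ edges have a root vertex of degree $s$.

Call a set of $k+1$ vertices of $M$ \emph{linked} if they can be joined by a tree of $k$ new edges, drawn inside faces without crossings. Let $s$ be their total degree. Contract the tree, and root the resulting map at the new vertex, which has degree $s$. To undo this it suffices to know the old root, and the sequence of $s$ darts and $2k$ tree sides met round the tree. The expected number of linked sets with parameters $k,s$ is therefore at most
\[
\frac{2n}{T_n}\,4^k\binom{s+2k}{2k}\,K12^n(6/7)^s\le Kn^{7/2}\,676^k\,(13/14)^s,
\]
where we used $\binom{s+2k}{2k}\le13^{2k}(13/12)^s$. Summing, with probability tending to $1$ every linked set has $s\le K(k+\log n)$. The same holds in the dual map.

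If $A$ is connected in $Q$, then its vertices of $M$ are linked in $M$, and its faces are linked in the dual. So the neighbourhood of $A$ is a connected set of size at most $K(|A|+\log n)$. Applying the bound again, its total degree is at most $K(|A|+\log n)$. By Proposition~\ref{prop:dictionary}, the number of nodes with a given block is the degree of that vertex, plus one at the root. This proves the first claim.

The nodes with a given block form a connected subgraph of the diagram, and so does the boundary of a region. If a block and a face are adjacent in $Q$, these two subgraphs meet. Taking for $A$ a geodesic of $Q$ and using Lemma~\ref{lem:local}, we obtain \eqref{eq:upper}.
\end{proof}

\begin{lemma}\label{lem:soft}
For each $\eta>0$ there are $L\ge1$ and $\beta,\omega_0>0$ such that, for large $n$, the following hold with probability at least $1-\eta$.
\begin{enumerate}
\item[(a)] All depths are at most $Lr$.
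\item[(b)] At least $\beta n$ applications have a head of depth at most $\eta r/4$.
\item[(c)] No set of nodes of $d$-diameter at most $\omega_0r$ separates two nodes that are both at $d$-distance at least $\eta r/4$ from it.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from (B1) and Theorem~\ref{thm:exact}. For (b), a ball of radius $\eta r/4$ about $o$ contains a positive fraction of the vertices of $Q$, so it meets a positive fraction of the faces of $Q$, and these faces are the applications.

For (c), use that $\Sph$ is a topological sphere. For each $\eta'>0$ there is a random $\omega'>0$ such that, for every $x$, any two points at distance at least $\eta'$ from $x$ are joined by a path staying at distance at least $\omega'$ from $x$. Assume that the convergence in (B1) is almost sure. Approximate such a path by a chain of nodes with steps $o(r)$, and fill in the steps using \eqref{eq:upper}. With \eqref{eq:lower} and \eqref{eq:upper} to compare $d$ and $d_Q$, this gives (c).
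\end{proof}

\subsection{Decomposition of a term into tiles}

\begin{definition}
A \emph{tile} is a normal planar abstraction $G=\lambda y.C[y]$, possibly with free variables, in which $y$ is not applied to anything. We write $\xi(G)$ for its number of free variables. Its \emph{top} is the node $\lambda y$, its \emph{bottom} is the parent of $y$, and its \emph{spine} is the path between them in the syntax tree.
\end{definition}

Let $u_0$ be an abstraction in $t$ with $k$ free variables. As long as $u_{\sigma-1}$ is not closed, let $y_\sigma$ be its leftmost free variable, and let
\[
u_\sigma=\lambda y_\sigma.C[u_{\sigma-1}]
\]
be the binder of $y_\sigma$. The process stops at a closed term $u_N$. By planarity, no variable to the left of $u_{\sigma-1}$ is free in $u_\sigma$, while the free variables of $u_{\sigma-1}$ other than $y_\sigma$ remain free. By normality, $u_{\sigma-1}$ is not applied to anything. So $G_\sigma=\lambda y_\sigma.C[y_\sigma]$ is a tile.

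The free variables behave as a queue: step $\sigma$ removes $y_\sigma$ from the front, and adds the free variables of $G_\sigma$ at the back. Put
\[
\varphi(\sigma)=k+\xi(G_1)+\dots+\xi(G_\sigma),\qquad y_{N+1}=u_N^+ .
\]
Then $u_\sigma$ has free variables $y_{\sigma+1},\dots,y_{\varphi(\sigma)}$, and
\begin{equation}\label{eq:sides}
u_\sigma^-=y_{\sigma+1},\qquad u_\sigma^+=y_{\varphi(\sigma)+1}.
\end{equation}

Regard the indices in $(\varphi(\sigma-1),\varphi(\sigma)]$ as the children of $\sigma$. This makes $1,\dots,N$ a forest with $k$ roots, listed in breadth-first order. With $\tau_j=\varphi^j(0)$, generation $j$ is the interval $(\tau_j,\tau_{j+1}]$. Let $Z_j$ be its size, and let $H$ be the number of non-empty generations.

We also write $\sigma$ for the node $u_\sigma$. In the diagram, the top of each tile is joined to the bottom of the next tile, and to the place in its parent tile where its variable occurs.

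\begin{lemma}\label{lem:tiles}
Let $z=1/12$ and $x_c=4/3$.
\begin{enumerate}
\item[(a)] The weights $z^{|G|}x_c^{\xi(G)-1}$ form a probability distribution on tiles, under which the spine has finite mean length.
\item[(b)] In a Galton--Watson tree of independent tiles, the size of generation $j$ has generating function $\theta_j(s)=1-\big(2j+(1-s)^{-1/2}\big)^{-2}$. In particular the tree is critical, and it reaches generation $j$ with probability $(2j+1)^{-2}$.
\item[(c)] The probability that $k$ independent such trees contain exactly $m\ge1$ applications in total is at most $km^{-3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R(z,x)$ count normal planar terms by variable occurrences, and let $B(z,x)$ count neutral planar terms by applications, with $x$ marking free variables. Write $R_0=R(z,0)$. By \cite[\S2]{ZG},
\[
B=x+BR,\qquad R=zB+(R-R_0)/x .
\]
At $z=1/12$ we have $R_0=1/9$, and with $x=x_c(1-w^2)$ the solution is
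\begin{equation}\label{eq:RB}
R=\frac13-\frac{2w^2}{3(1+2w)},\qquad zB=\frac16-\frac{w^2}{3(1+w)} .
\end{equation}
These series and their first derivatives in $x$ converge at $x_c$. An abstraction $\lambda y.C[y(v_1)\cdots(v_m)]$ is the same thing as a tile together with a sequence of normal planar terms. Hence $\Gamma=\sum_G z^{|G|}x^{\xi(G)}$ satisfies $(R-R_0)/x=z\Gamma/(1-R)$. At $z=1/12$ this gives
\[
\Gamma/x_c=1-(2+1/w)^{-2}.
\]
Taking $w=0$ shows that the weights sum to $1$. Taking $w^2=1-s$ and iterating gives (b).

Cut the spine just above each of its abstractions. This divides the tile into \emph{steps}. A step is an abstraction above a possibly empty run of applications. Each of these applications carries a neutral term on its left or a normal term on its right, and the lowest is of the first kind. If $a$ marks the free variables of the terms on the left, steps have generating function
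\[
\Sigma(a)=1+\frac{zB(z,a)}{1-zB(z,a)-R(z,x_c)},\qquad\text{with}\quad \Sigma(x_c)=x_c,\quad\Sigma'(x_c)=\tfrac23 .
\]
Steps with $i_1,i_2,\dots$ left variables, listed from the bottom, form a tile exactly when $\sum(i_\nu-1)$ first reaches $-1$ at the last step. So a random tile consists of independent steps, stopped when a random walk of drift $-1/3$ hits $-1$. The length of a step has a geometric tail, and Wald's identity completes (a).

For (c), let $z$ vary. Trees of tiles have a generating function $Y(z)$ satisfying $Y=\Gamma(z,Y)$. Eliminating $B$ above gives
\[
P(R,x):=zx^2-xR(1-R)+(1-R)(R-R_0)=0 .
\]
At $x=Y$ we have $zx^2=(1-R)(R-R_0)$, and so $\partial_xP=2zx-R(1-R)=0$. Differentiating $P=0$ in $x$ then gives $\partial_RP=0$. This is the equation defining the series of the quadratic method, which is computed in \cite[\S2]{ZG}:
\[
Y(z)=\frac{1+12z-\sqrt{1-12z}}{18z}.
\]
The number of applications in one random tree therefore has generating function $Y(s/12)/x_c=\frac12+\frac12(1-\sqrt{1-s})/s$. For $k$ trees we obtain a mixture of the powers $i\le k$ of $(1-\sqrt{1-s})/s$. The coefficient of $s^m$ in the $i$th power is $\frac{i}{2m+i}\binom{2m+i}{m}2^{-2m-i}\le im^{-3/2}$.
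\end{proof}

\subsection{Crossing a strip of generations}

The \emph{flat graph} is built from independent Galton--Watson trees of tiles, one rooted at each integer. Each generation is then a two-sided infinite sequence. Join the top of each tile to the bottom of the next tile of its generation, and to the place of its variable in its parent. Let $f(h)$ be the distance from the top of the tile rooted at $0$ to the set of tops of generation $h$.

\begin{lemma}\label{lem:flat}
There is a constant $c\in[1,\infty)$ such that $f(h)/h\to c$ in probability.
\end{lemma}

\begin{proof}
Walk to the right along spines until the first copy of the tile $\lambda y.\lambda w.\,w(y)(x)$, and leave through its free variable. By Lemma~\ref{lem:tiles}(a), this shows that $\E f(1)<\infty$.

A shortest path to generation $h$ is determined by the tiles of the earlier generations. Restarting from its end, we get $f(h+h')\le f(h)+\tilde f(h')$, where $\tilde f(h')$ is an independent copy of $f(h')$. Let $c=\inf_h\E f(h)/h$. By the law of large numbers, the positive part of $f(h)/h-c$ tends to $0$ in $L^1$. Since $\E f(h)/h\ge c$, so does the negative part.
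\end{proof}

Fix $\eps,\omega\in(0,1)$, and put $h=\lfloor\omega r\rfloor$ and $g=\lceil\eps h\rceil$. In a term, the last tile of a generation is joined to the first tile of the next, so the generations form a spiral. To compare it with the flat graph we cut it open.

Let $\tau<N$. Its \emph{level $i$} is the interval $(\varphi^i(\tau),\varphi^{i+1}(\tau)]$. Its \emph{seam} consists of the wires $u_{\varphi^i(\tau)}$ for $0\le i\le h$. Its \emph{strip} consists of the tiles of levels $0,\dots,h-1$, with the wires joining them to one another and to the tops of level $h$, the seam excepted. Its \emph{$m$-grid} is a set of at most $m+1$ indices, spaced as evenly as possible in level $0$ and including the first and the last.

\begin{definition}
The time $\tau$ is \emph{$m$-regular} if the following hold.
\begin{enumerate}
\item[(R1)] For consecutive grid points $v<v'$, at most one index in $(v,v']$ has descendants $g$ levels later.
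\item[(R2)] From each grid point, every path in the strip to level $h$ has length at least $(c-\eps)h$, and some path in the strip of length at most $(c+\eps)h$ reaches level $h$ or touches the seam.
\end{enumerate}
The time $N$ is regular by convention. \emph{Generation $j$ is $m$-regular} if $\tau_j$ is $m$-regular and each point of its $m$-grid is $m^2$-regular.
\end{definition}

\begin{lemma}\label{lem:regular}
Let the tiles be independent, let $\Lambda>0$, and let $\tau$ be a stopping time. Given $G_1,\dots,G_\tau$ with $\varphi(\tau)-\tau\le 2\Lambda r^2$, the probability that $\tau$ is not $m$-regular is at most $K'/m+o(1)$ as $n\to\infty$. Here $K'$ does not depend on $m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tiles}(b), condition (R1) fails with probability at most $m\,(2\Lambda r^2/m+1)^2(2g+1)^{-4}$. For (R2), extend the strip to a flat graph by adding independent trees on both sides. A path in this graph can leave the strip before level $h$ only by touching the seam. So (R2) holds if the flat distance from each grid point to generation $h$ is within $\eps h$ of $ch$. Now use Lemma~\ref{lem:flat}.
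\end{proof}

Let $S(\tau)$ be the set of nodes $\tau,\tau+1,\dots,\varphi(\tau)$, and let $S_j=S(\tau_j)$. Every wire leaving $u_\tau$ has an end in $S(\tau)$, so every path out of $u_\tau$ meets this set.

\begin{lemma}\label{lem:window}
There is an absolute constant $K_0$ such that the following holds for large $n$ on the event of Lemma~\ref{lem:rough}. Suppose that $j+2h<H$, that generation $j$ is $m$-regular, and that $S_j$ has diameter more than $K_0h$. Then $|d(v,S_{j+h})-ch|\le K\eps h$ for all $v\in S_j$.
\end{lemma}

\begin{proof}
We first construct short paths. By \eqref{eq:sides}, $u_\sigma^+=u_{\varphi(\sigma)}^-$. The boundary walk of this region passes through the node $\varphi(\sigma)$ just before $u_{\varphi(\sigma)}$ is read, and through the node $\sigma$ just after $u_\sigma$ is read. The rest of the closed walk joins these two nodes and contains no other node of $u_\sigma$. The regions used in this way for $\sigma,\varphi(\sigma),\varphi^2(\sigma),\dots$ are distinct and consecutively adjacent. Lemmas~\ref{lem:local} and~\ref{lem:rough} therefore give a path from $\sigma$ to $\varphi^i(\sigma)$, of length at most $K(i+\log n)$, containing no node of $u_\sigma$ except $\sigma$.

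This has two consequences. First, the seam of $\tau$ lies within distance $Kh$ of the node $\tau$. Second, suppose that $\tau$ satisfies (R1). Then every $\sigma$ in level $0$ has $\varphi^g(\sigma)=\varphi^g(v')$ for one of the two neighbouring grid points $v'$. Hence
\begin{equation}\label{eq:togrid}
\text{$\sigma$ is joined to a grid point by a path of length at most $K\eps h$ avoiding $u_\tau$.}
\end{equation}

Now let $v\in S_j$. By \eqref{eq:togrid} for $\tau_j$, every point of $S_j$ is within $K\eps h$ of the grid of $\tau_j$. So some point $\tau$ of this grid has $d(v,\tau)\ge(K_0/2-K)h$. All paths considered below stay within distance $Kh$ of $v$, with $K$ independent of $K_0$. We take $K_0$ so large that they cannot touch the seam of $\tau$.

For the upper bound, either $v$ or $\varphi(v)$ lies in level $0$ of $\tau$. Go from there to a grid point of $\tau$ by \eqref{eq:togrid}, and then to level $h$ by (R2). This path has length at most $(c+K\eps)h$. It meets $S_{j+h}$, because $\varphi^h(\tau)\ge\tau_{j+h}$.

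For the lower bound, take a path of length at most $ch$ from $v$ to $S_{j+h+1}$. Since $\tau_j<\tau\le\tau_{j+1}$, it meets $S(\tau)$ and later $S(\varphi^h(\tau))$. Keep the part that ends at its first visit to the second set and starts at its last previous visit to the first. This part starts in level $0$ and avoids $u_\tau$. Prepend a path from a grid point, as in \eqref{eq:togrid}, and stop on first reaching level $h$. The result lies in the strip, so (R2) gives $d(v,S_{j+h+1})\ge(c-K\eps)h$. Finally, each $\sigma\in S_{j+h}$ is within $K\log n$ of $\varphi(\sigma)\in S_{j+h+1}$.
\end{proof}

\subsection{Distances to the root}

\begin{proposition}\label{prop:radial}
We have $\max_p|d(p,t)-c\,\delta(p^+)|=o(r)$ in probability, where the maximum is over all nodes and $t$ also denotes the root node.
\end{proposition}

\begin{proof}
It suffices to prove the estimate for one uniformly chosen abstraction $p$, which we call the \emph{mark}. Indeed, it then fails for only a vanishing fraction of the abstractions. By (B1), every node is within $Q$-distance $o(r)$ of one for which it holds, and \eqref{eq:upper} and Theorem~\ref{thm:exact} extend it to all nodes.

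\smallskip
\emph{Choosing the forest.}
There are $w_n=(n+1)T_n\asymp12^nn^{-3/2}$ marked terms. Suppose that the mark lies in a closed subterm with $i$ applications. Replacing that subterm by a marked copy of $\lambda x.x$ shows that there are at most $w_iw_{n-i}$ such configurations. Summing over $i$, with probability $1-O(n^{-1/16})$ there is none with $n^{1/8}\le i\le n-n^{1/8}$. Assume this from now on.

If the mark lies in no closed subterm with fewer than $n^{1/8}$ applications, let $u_0=p$. Otherwise the largest such subterm is an argument of some variable, and we let $u_0$ be the binder of that variable. We call $u_0$, with the mark inside it, the \emph{seed}, and decompose $t$ into tiles from there. The closed term $u_N$ has more than $n-n^{1/8}$ applications. Using Lemma~\ref{lem:rough}, $d(p,u_0)$ and $d(u_N,t)$ are both $O(n^{1/8})$. It is therefore enough to prove
\begin{equation}\label{eq:goal}
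\delta(y_1)-\delta(y_{N+1})=H+o(r)\qquad\text{and}\qquad d(u_0,u_N)=cH+o(r).
\end{equation}

Fix $\eta\in(0,1)$, and work on the events of Lemmas~\ref{lem:rough} and~\ref{lem:soft}. Put $\eps=\eta/L$ and $\omega=\min(\eta,\omega_0/K_0)$.

\smallskip
\emph{Depth and generations.}
Let $\psi(\sigma)=\varphi(\sigma)+1$, and regard $N+1$ as the first index of generation $H$. By \eqref{eq:sides}, $\delta(y_{\psi(\sigma)})=\delta(y_\sigma)-1$. By Lemma~\ref{lem:depth}, $\delta(y_\sigma)$ is non-increasing in $\sigma$. If $\sigma$ lies in generation $j$, then $\psi(\sigma)$ either lies in generation $j+1$ or is the first index of generation $j+2$. Call the second case a \emph{skip}.

Thus depth drops by at least one every two generations. In particular $H\le2Lr$. Moreover, for $\eta r\le j\le H-\eta r$, the set $S_j$ is at distance at least $\eta r/4$ from the nodes $u_0$ and $u_N$, which it separates. By Lemma~\ref{lem:soft}(c),
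\begin{equation}\label{eq:wide}
\operatorname{diam}S_j>K_0h\qquad\text{for }\eta r\le j\le H-\eta r .
\end{equation}

The difference between $H$ and $\delta(y_1)-\delta(y_{N+1})$ is the number of skips in the $\psi$-orbit of $1$. Suppose that a skip lands on $\tau_j+1$, and that another follows within $h$ steps. Since $\psi$ is monotone, the orbit of every $\sigma$ in generation $j$ also skips within $h$ steps. It then lands on some $\tau_i+1$ with $i\le j+h+1$. The regions $y_\sigma$ and $y_{\psi(\sigma)}$ are adjacent, and so are $y_{\tau_i+1}$ and $y_{\tau_{i+1}+1}$, by \eqref{eq:sides}. Hence $d^*(y_\sigma,y_{\tau_j+1})\le2h+1$ throughout generation $j$. By Theorem~\ref{thm:exact} and \eqref{eq:upper}, this gives $\operatorname{diam}S_j\le Kh$.

We may assume that $K_0$ exceeds this $K$, so that \eqref{eq:wide} rules out such pairs of skips for $j$ in its range. There are then at most $2\eta r+H/h+O(1)$ skips. This is the first half of \eqref{eq:goal}, with error at most $K\eta r$.

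\smallskip
\emph{Regularity.}
Call $j$ a \emph{window} if it is a multiple of $h$ with $\eta r\le j\le H-\eta r-2h$, and write $J=j+h+1$. We claim that, for large $m$ and then large $n$, every window is $m$-regular outside a further event of probability at most $\eta$. Since $J\le2Lr$, only boundedly many values of $j$ are possible, and we may treat them one at a time.

For a window, Lemma~\ref{lem:depth} shows that all variables occurring in $u_{\tau_J}$ have depth at least $(H-J-1)/2>\eta r/4$. By Lemma~\ref{lem:soft}(b), the tiles of generations $J$ and later therefore contain at least $\beta n/2$ applications. Let $E_j$ be the event that generation $j$ is non-empty and not $m$-regular. It depends only on the tiles of the generations before $J$.

A marked term is determined by its seed, its tiles, and the context surrounding $u_N$. With $z=1/12$, its weight $z^n$ is the product of three factors. These are $z^{|u_0|}x_c^k$, the probability of the forest under the Galton--Watson law with $k$ roots, and $z^{n-|u_N|}$. The contexts have total weight at most $\sum_iw_iz^i<\infty$. Let $s_k$ be the total weight $\sum z^{|u_0|}x_c^k$ of the seeds with $k$ free variables. The mark is either the seed itself or lies in a closed argument of its variable. So seeds are counted by at most $\Gamma/(1-R)+K\,\Gamma/(1-R)^2$, and \eqref{eq:RB} gives $\sum_kks_k<\infty$.

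Given the seed, the context and the generations before $J$, the number of applications in the remaining $Z_J$ trees is prescribed. Apply Lemma~\ref{lem:tiles}(c), and divide by $w_nz^n\asymp n^{-3/2}$. The probability that our standing events hold and that $j$ is an irregular window is then at most
\begin{equation}\label{eq:moment}
K'\sum_k s_k\,\E_k[Z_J\mathbf 1_{E_j}],
\end{equation}
where $\E_k$ refers to the unconditioned forest with $k$ roots.

Under $\E_k$ the sequence $Z_i$ is a martingale, and
\[
\E_k[Z_i(1-s^{Z_i-1})]=k-k\,\theta_i(s)^{k-1}\big(1+2i\sqrt{1-s}\big)^{-3}.
\]
Take $1-s=1/(\Lambda r^2)$. For fixed $k$ and all $i\le2Lr$, we obtain
\[
\E_k[Z_i;\,Z_i>\Lambda r^2]\le KkL\Lambda^{-1/2}+o(1).
\]
The time $\tau_j$ and its grid points are stopping times, at which the queue has length at most $Z_j+Z_{j+1}$. Generation $j$ is non-empty with probability at most $k(2\eta r)^{-2}$. Lemma~\ref{lem:regular} now gives
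\[
\E_k[Z_J\mathbf 1_{E_j}]\le\sum_{i\in\{j,j+1,J\}}\E_k[Z_i;\,Z_i>\Lambda r^2]
+\frac{k\Lambda}{4\eta^2}\Big(\frac{K'}m+(m+1)\frac{K'}{m^2}+o(1)\Big).
\]
The left side is always at most $k$. By dominated convergence, \eqref{eq:moment} tends to $0$ as $n\to\infty$, then $m\to\infty$, and then $\Lambda\to\infty$. This proves the claim.

\smallskip
\emph{Adding the windows.}
By \eqref{eq:wide}, Lemma~\ref{lem:window} now applies to every window. Any path from $u_0$ to $u_N$ meets the sets $S_j$ in order, so it has length at least $(c-K\eps)(H-K\eta r)$. Conversely, we may go from each $S_j$ to a nearest point of $S_{j+h}$. The at most $K\eta r$ generations outside the windows are crossed at cost $K\eta r$, by following $\psi$ and using \eqref{eq:upper}. Since $\eps H\le2\eta r$, we get $|d(u_0,u_N)-cH|\le K\eta r$. As $\eta$ was arbitrary, \eqref{eq:goal} follows.
\end{proof}

\subsection{The asymptotic isometry}

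\begin{theorem}\label{thm:main}
Let $t$ be a closed normal planar lambda term with $n$ applications, let $M=\Phi(t)$, and let $Q$ be the radial map of $M$. The regions of $t$ are in bijection with the vertices and faces of $M$, and the following hold.
\begin{enumerate}
\item[(i)] The degree of a vertex $b$ is the number of neutral subterms $u$ with $b(u)=b$, and the degree of a face $x$ is the number with $u^+=x$, less one for the root vertex and for the outer face.
\item[(ii)] For every region $x$, we have $d^*(o,x)=\lceil d_Q(o,x)/2\rceil$.
\item[(iii)] There is a constant $\kappa\in[1,\infty)$ such that, for uniformly random $t$,
\[
\frac{\max_{p,q}\big|d(p,q)-\kappa\,d_M(b(p),b(q))\big|}{n^{1/4}}\longrightarrow0,
\qquad
\frac{\max_{x,y}\big|d^*(x,y)-\frac12d_M(b(x),b(y))\big|}{n^{1/4}}\longrightarrow0
\]
in probability. The maxima are over all pairs of nodes and all pairs of regions.
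\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) are Proposition~\ref{prop:dictionary} and Theorem~\ref{thm:exact}. For (iii), put $\kappa=c/2$. By \eqref{eq:lower} and \eqref{eq:upper}, the metric $d/\kappa$ is bi-Lipschitz equivalent to $d_Q$, up to an additive error $o(r)$. By Proposition~\ref{prop:radial} and (ii), the two metrics give the same distances to the root, up to $o(r)$.

Given any subsequence of values of $n$, Skorokhod's representation lets us pass to a further one along which these estimates and the convergence (B1) hold almost surely. Fix such an outcome, and approximate each point of $\Sph$ by a node. By \eqref{eq:upper}, the functions on $\Sph\times\Sph$ obtained from $(9/8n)^{1/4}d/\kappa$ are asymptotically equicontinuous. Let $D'$ be any uniform subsequential limit. It is a metric, bi-Lipschitz equivalent to $D$, with $D'(\rho,\cdot)=D(\rho,\cdot)$. It is geodesic, being a Gromov--Hausdorff limit of rescaled graphs. Proposition~\ref{prop:rigid} gives $D'=D$. Hence, in probability,
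\[
\max_{p,q}|d(p,q)-\kappa\,d_Q(b(p),b(q))|=o(r).
\]
By Theorem~\ref{thm:exact}, the same argument applies to $2d^*$.

Finally, Leh\'ericy \cite[Theorem 2]{Leh} proved that $\max|d_Q-d_M|=o(r)$ in probability, the maximum being over pairs of vertices of $M$. This gives both limits, and \eqref{eq:lower} then shows that $\kappa\ge1$.
\end{proof}

The case of the outer face in (i) is the theorem of \cite{ZG}. Combining (iii) with (B1), we obtain the scaling limit of the terms themselves.

\begin{corollary}
For a uniformly random closed normal planar lambda term $t$ with $n$ applications, the following spaces converge jointly in law, in the Gromov--Hausdorff sense, to one and the same Brownian sphere:
\begin{itemize}
\item the nodes of $t$, with the metric $\kappa^{-1}(9/8n)^{1/4}d$;
\item the regions of $t$, with the metric $(18/n)^{1/4}d^*$;
\item the vertices of $\Phi(t)$, with the metric $(9/8n)^{1/4}d_M$.
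\end{itemize}
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AHS} J. Aru, Y. Huang and X. Sun. Two perspectives of the 2D unit area quantum sphere and their equivalence. \emph{Comm. Math. Phys.} 356, 2017.

\bibitem{Ber} O. Bernardi. Bijective counting of tree-rooted maps and shuffles of parenthesis systems. \emph{Electron. J. Combin.} 14, 2007.

\bibitem{Bod} O. Bodini. Depth of leaves in closed linear $\lambda$-terms: exact recurrence, limit law and edge window. arXiv:2611.31323.

\bibitem{BGJ} O. Bodini, D. Gardy and A. Jacquot. Asymptotics and random sampling for BCI and BCK lambda terms. \emph{Theoret. Comput. Sci.} 502, 2013.

\bibitem{BSZ} O. Bodini, A. Singh and N. Zeilberger. Asymptotic distribution of parameters in trivalent maps and linear lambda terms. arXiv:2106.08291.

\bibitem{CYZ} J. Courtiel, K. Yeats and N. Zeilberger. Connected chord diagrams and bridgeless maps. \emph{Electron. J. Combin.} 26, 2019.

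\bibitem{CLG} N. Curien and J.-F. Le Gall. First-passage percolation and local modifications of distances in random triangulations. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52, 2019.

\bibitem{DFGPS} J. Dub\'edat, H. Falconet, E. Gwynne, J. Pfeffer and X. Sun. Weak LQG metrics and Liouville first passage percolation. \emph{Probab. Theory Related Fields} 178, 2020.

\bibitem{Fang} W. Fang. Bijections between planar maps and planar linear normal $\lambda$-terms with connectivity condition. arXiv:2202.03542.

\bibitem{GM20} E. Gwynne and J. Miller. Local metrics of the Gaussian free field. \emph{Ann. Inst. Fourier} 70, 2020.

\bibitem{GM21} E. Gwynne and J. Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. \emph{Invent. Math.} 223, 2021.

\bibitem{Kri} M. Krikun. Local structure of random quadrangulations. arXiv:math/0512304.

\bibitem{LG10} J.-F. Le Gall. Geodesics in large planar maps and in the Brownian map. \emph{Acta Math.} 205, 2010.

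\bibitem{LG13} J.-F. Le Gall. Uniqueness and universality of the Brownian map. \emph{Ann. Probab.} 41, 2013.

\bibitem{LG19} J.-F. Le Gall. Brownian disks and the Brownian snake. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55, 2019.

\bibitem{LGP} J.-F. Le Gall and F. Paulin. Scaling limits of bipartite planar maps are homeomorphic to the 2-sphere. \emph{Geom. Funct. Anal.} 18, 2008.

\bibitem{Leh} T. Leh\'ericy. First-passage percolation in random planar maps and Tutte's bijection. \emph{Electron. J. Probab.} 27, 2022. arXiv:1906.10079.

\bibitem{Mie} G. Miermont. The Brownian map is the scaling limit of uniform random plane quadrangulations. \emph{Acta Math.} 210, 2013. arXiv:1104.1606.

\bibitem{MQ} J. Miller and W. Qian. Geodesics in the Brownian map: strong confluence and geometric structure. arXiv:2008.02242.

\bibitem{MS} J. Miller and S. Sheffield. Liouville quantum gravity and the Brownian map II: geodesics and continuity of the embedding. \emph{Ann. Probab.} 49, 2021.

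\bibitem{Z15} N. Zeilberger. Counting isomorphism classes of $\beta$-normal linear lambda terms. arXiv:1509.07596.

\bibitem{Z16} N. Zeilberger. Linear lambda terms as invariants of rooted trivalent maps. \emph{J. Funct. Programming} 26, 2016.

\bibitem{ZG} N. Zeilberger and A. Giorgetti. A correspondence between rooted planar maps and normal planar lambda terms. \emph{Log. Methods Comput. Sci.} 11(3:22), 2015.

\end{thebibliography}

\end{document}
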